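\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\tl}{\mathtt{l}}
\newcommand{\tc}{\mathtt{c}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Simple induced Virasoro modules]{Simple Virasoro modules induced from arbitrary subalgebras of the positive part}
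\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all simple Virasoro modules that are induced from a finite dimensional module over a subalgebra of the positive part. For the Witt algebra we do this with no restriction on the subalgebra. We also classify, in terms of simple modules over finite dimensional solvable Lie algebras, the simple Virasoro modules that contain an eigenvector for a finite codimension subalgebra of the positive part.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s1}

The ground field is $\C$. For Lie algebras $\fa\subseteq\fl$ and an $\fa$-module $E$ we put $\Ind_\fa^\fl E:=U(\fl)\otimes_{U(\fa)}E$. A \emph{character} of $\fa$ is a Lie algebra homomorphism $\chi:\fa\to\C$, and $\C_\chi$ is the corresponding module.

The \emph{Virasoro algebra} $\fV$ has a basis consisting of a central element $\tc$ and elements $\tl_i$, $i\in\mathbb{Z}$, with
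\[
[\tl_i,\tl_j]=(j-i)\tl_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}\tc.
\]
Its quotient $\fW:=\fV/\C\tc$ is the \emph{Witt algebra} $\C[t^{\pm1}]\partial$, where $\partial=\frac{d}{dt}$ and $\tl_i=t^{i+1}\partial$. The span $\fw=\C[t]\partial$ of the $\tl_i$ with $i\geq-1$ is a subalgebra of both $\fV$ and $\fW$. It contains the \emph{positive part} $\fn:=t^2\fw$. For a subalgebra $\fa\subseteq\fw$, an $\fa$-module $E$ and $\theta\in\C$, let $\tc$ act on $E$ by $\theta$ and set
\[
\Ind_\theta(\fa,E):=\Ind_{\fa\oplus\C\tc}^{\fV}E.
\]
The classical examples are the vacuum module $V(\theta):=\Ind_\theta(\fw,\C)$ and the Verma module $M(\theta,h):=\Ind_\theta(t\fw,\C_h)$, where $\tl_0$ acts on $\C_h$ by $h$. It is known exactly when these are simple, see \cite{KR,IK}.

Mazorchuk and Wiesner \cite{MW} gave a sufficient condition for simplicity of $\Ind_\theta(\fa,\C_\chi)$ when $\fa=t^2(t-z)\fw$ with $z\neq0$. Tan and Zhao found a necessary and sufficient condition, also for $t^n(t-z)\fw$, and then allowed several points $z$, see \cite{TZ1,TZ2}. Ondrus and Wiesner \cite{OW} treated $G\fw$ and $G\fW$ for an arbitrary polynomial $G$. Pham \cite{Ph} studied the modules induced from $G\fW$, including their simplicity, in the framework of the orbit method; see also \cite{Us}. In these simplicity results the subalgebra is a $\C[t]$-submodule, and the induced module is a tensor product of modules attached to single points. Mazorchuk and Zhao \cite[Section~3]{MZ} gave a sufficient condition for certain subalgebras spanned by some of the $\tl_i$. Here we obtain a criterion that needs no assumption on the shape or the codimension of $\fa$.

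Let $\fl$ be $\fw$ or $\fW$, and let $\chi$ be a character of a subalgebra $\fa\subseteq\fl$ of finite codimension. The \emph{conductor} of $\chi$ is the monic polynomial
\[
F=\prod_{z\in\C}(t-z)^{n_z}
\]
of least degree such that $F\fl\subseteq\ker\chi$. It exists by Proposition~\ref{prop:sub}. Consider the conditions
\begin{equation}\label{cond}
\frac{F}{t-z}\,\partial\in\fa\ \text{ for every root $z$ of $F$},\qquad
\dim\fl/\fa=\sum_{z}\Big\lceil\frac{n_z}{2}\Big\rceil .
\end{equation}

\begin{theorem}\label{thm1}
Let $\theta\in\C$, let $\fa$ be any subalgebra of $\fl=\fw$, and let $E$ be a finite dimensional $\fa$-module.
\begin{enumerate}[$($a$)$]
\item\label{thm1.1} Suppose $\fa\subseteq\fn$. Then $\Ind_\theta(\fa,E)$ is simple if and only if $\fa$ has finite codimension and $E\cong\C_\chi$ for a character $\chi$ satisfying \eqref{cond}.
\item\label{thm1.2} For general $\fa$ the same holds with two additional requirements: if $n_0=0$, then $V(\theta)$ is simple; and if $n_0=2$, then $M(\theta,h)$ is simple, where $h=\chi(t^{-1}F\partial)/(t^{-2}F)(0)$.
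\end{enumerate}
\end{theorem}

Different triples $(\theta,\fa,\chi)$ give non-isomorphic simple modules. For each $r\geq2$, subalgebras of codimension $3r-2$ in $\fn$ yield a family of simple modules with $r(r+7)/2$ parameters, whose general member is not a tensor product of modules attached to single points. Both facts are proved in Section~\ref{s7}.

For $\theta\neq0$ we consider only subalgebras of $\fw$, but for $\theta=0$ we can handle all subalgebras. Let $\fw^-$ be the image of $\fw$ under the automorphism of $\fW$ given by $t\mapsto t^{-1}$. Theorem~\ref{thm1} covers the subalgebras of $\fw$, and hence those of $\fw^-$. The next theorem covers the rest.

\begin{theorem}\label{thm2}
Let $\fa$ be a subalgebra of $\fl=\fW$ contained in neither $\fw$ nor $\fw^-$, and let $E$ be a finite dimensional $\fa$-module. Then $\Ind_\fa^\fW E$ is simple if and only if $\fa$ has finite codimension and $E\cong\C_\chi$ for a character $\chi$ satisfying \eqref{cond}.
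\end{theorem}

Our last result describes a class of modules which contains all simple subquotients of $\Ind_\theta(\fa,E)$ whenever $\fw/\fa$ and $E$ are finite dimensional. Let $F=\prod(t-z)^{n_z}$ have only multiple roots, and let $f$ be the product of its distinct linear factors. Then
\[
\fq_F:=f\fw/F\fw
\]
is a finite dimensional solvable Lie algebra. Call a pair $(F,N)$ \emph{admissible} if $F(0)=0$ and $N$ is a simple $\fq_F$-module on which $\frac{F}{t-z}\partial$ acts by a nonzero operator for every root $z$ of $F$, except possibly for $z=0$ when $n_0=2$.

\begin{theorem}\label{thm3}
For $\theta\in\C$ and admissible $(F,N)$, the module $\Ind_\theta(f\fw,N)$ has a unique simple quotient $L_\theta(F,N)$, and is itself simple if $n_0\geq3$. Up to isomorphism, the $L_\theta(F,N)$ are exactly the simple $\fV$-modules containing a vector $v\neq0$ with $\dim\fn v<\infty$. The module $L_\theta(F,N)$ determines $\theta$, $F$ and the isomorphism class of $N$.
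\end{theorem}

The case $F=t^n$ is the classification obtained in \cite[Theorems~1 and~2]{MZ}.

Section~\ref{s2} reduces Theorems~\ref{thm1} and~\ref{thm2} to characters of subalgebras of finite codimension. We then induce in two stages, to $\fq_F$ in Section~\ref{s3} and from there to $\fV$ in Section~\ref{s4}. The theorems are proved in Sections~\ref{s5} and~\ref{s6}. We often use the following consequence of the PBW Theorem: if an induced module is simple, then so is the module from which it is induced.

\section{Subalgebras in $\fw$ and $\fW$}\label{s2}

In this section $\fl=A\partial$ is either $\fw$, with $A=\C[t]$ and $X=\C$, or $\fW$, with $A=\C[t^{\pm1}]$ and $X=\C\setminus\{0\}$. We fix a subalgebra $\fa\subseteq\fl$. If $\fl=\fW$, we assume that $\fa$ lies in neither $\fw$ nor $\fw^-$. For $\fa\neq0$, let $Z(\fa)$ be the set of common zeros in $X$ of the elements of $\fa$, and put $f:=\prod_{z\in Z(\fa)}(t-z)$. Note that if two vector fields have different orders $a$ and $b$ at a point, then their bracket has order $a+b-1$ there.

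For $x_i=g_i\partial$, let $\Wr(x_1,x_2,x_3)\in A$ be the Wronskian of $g_1,g_2,g_3$. For all $y\in\fl$ we have
\begin{equation}\label{wr}
\sum_{\sigma\in S_3}\mathrm{sgn}(\sigma)\,[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},y]]]=-2\Wr(x_1,x_2,x_3)\,y.
\end{equation}
Indeed, the left hand side is a multilinear differential expression with constant coefficients and three derivatives in total. Being alternating in the $g_i$, it is a constant multiple of $\Wr(x_1,x_2,x_3)y$. Substituting $\tl_{-1},\tl_0,\tl_1$ and $y=\tl_0$ gives the constant. This way of recovering functions from brackets goes back to Razmyslov \cite{Ra}.

That a subalgebra of finite codimension contains some $f^m\fl$ is due to Petukhov and Sierra \cite{PS}, and subalgebras of infinite codimension are described in \cite{BB,BI}. We deduce what we need directly from \eqref{wr}.

\begin{proposition}\label{prop:sub}
Assume $\dim\fa=\infty$, and let $\fk$ be an ideal of finite codimension in $\fa$. Then $\fa\cap f^m\fl\subseteq\fk$ for all large $m$. If $\fa$ has finite codimension in $\fl$, then $f^m\fl\subseteq\fk$ for all large $m$.
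\end{proposition}

\begin{proof}
Let $S$ be the set of all $\Wr(x_1,x_2,x_3)$ with $x_1\in\fk$ and $x_2,x_3\in\fa$. Take $z\in X\setminus Z(\fa)$ and $x\in\fa$ not vanishing at $z$. As $\dim\fk=\infty$, some nonzero element of $\fk$ has order at least $2$ at $z$. Applying $\ad x$ repeatedly, we find elements of $\fk$ of orders $2$, $1$ and $0$. Their Wronskian does not vanish at $z$. Hence the ideal $SA$ contains a power of $f$.

Let $R\subseteq A$ be the unital subalgebra generated by the Wronskians of all triples in $\fa$, and put $J:=SR$. By \eqref{wr}, we have $R\fa\subseteq\fa$ and $J\fa\subseteq\fk$. For $x\neq0$ let $\nu(x)$ be the least $i$ such that $\tl_i$ occurs in $x$. If the $\nu(x_i)$ are distinct, then $\Wr(x_1,x_2,x_3)$ has order $\sum_i\nu(x_i)$ at $0$. Since $\nu$ takes infinitely many values on $\fa$, we get $R\neq\C$.

Suppose that $\fl=\fw$, or that $R$ lies in neither $\C[t]$ nor $\C[t^{-1}]$. Then $A$ is a finite $\C[w]$-module for some $w\in R$: take $w$ nonconstant in the first case, and with poles at both $0$ and $\infty$ in the second. Hence $R$ is noetherian and $\fl$ is a finite $R$-module. By the Artin--Rees Lemma, $\fa\cap J^s\fl\subseteq J\fa\subseteq\fk$ for some $s$. As $J^s\fl\supseteq f^m\fl$ for large $m$, the first claim follows.

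Otherwise $\fl=\fW$ and, after applying $t\mapsto t^{-1}$ if necessary, $R\subseteq\C[t]$. Then $\nu$ is bounded below on $\fa$. Let $\nu(x)=-k$ be its minimum; here $k\geq2$ because $\fa\not\subseteq\fw$. The operator $\ad x$ lowers $\nu(y)$ by exactly $k$ unless $\nu(y)=-k$. Starting from $y\in\fk$ with $\nu(y)>0$, we must therefore pass through elements of $\fk$ with $\nu=k,0,-k$. Their Wronskian does not vanish at $0$, so already $S\C[t]$ contains a power of $f$. Now argue as before with the finite $R$-module $\fl':=t^{1-k}\C[t]\partial\supseteq\fa$ in place of $\fl$. Since $f(0)\ne0$, we have $\fa\cap f^m\fl=\fa\cap f^m\fl'$, and the first claim follows again.

Finally, let $\fa$ have finite codimension. Apply the first paragraph to the kernel of the action of $\fa$ on $\fl/\fa$. For this ideal \eqref{wr} gives $S\fl\subseteq\fa$. Thus $f^m\fl\subseteq\fa$ for large $m$, and the second claim follows from the first.
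\end{proof}

In particular, a character of a subalgebra $\fa$ of finite codimension has a conductor $F$, and $F$ divides a power of $f$. As $F\partial\in\fa$, the set of roots of $F$ is exactly $Z(\fa)$.

\begin{lemma}\label{lem:fin}
If $\fa$ and the $\fa$-module $E$ are finite dimensional, then $\Ind_\fa^\fl E$ is not simple.
\end{lemma}

\begin{proof}
We may assume $E\neq0$. For $z\neq0$ and $\lambda\in\C$, let $T$ be the $\fl$-module $\C[[t-z]]$ on which $g\partial$ acts as $g\partial+\lambda g'$. We claim that, for suitable $z$ and $\lambda$, there is a nonzero $\fa$-homomorphism $E\to T$. This is clear if $\fa=0$.

Otherwise choose $z\notin Z(\fa)$. The orders at $z$ of the nonzero elements of $\fa$ form an interval of integers starting at $0$. It does not contain $3$, since elements of orders $2$ and $3$ generate an infinite dimensional algebra. Thus $\fa':=\fa\cap(t-z)\fl$ has dimension at most $2$, and any element of order $2$ lies in $[\fa',\fa']$. By Lie's Theorem, $E$ has a one-dimensional $\fa'$-quotient, and its character must have the form $g\partial\mapsto\lambda g'(z)$. The module $T$ is coinduced from the character of $(t-z)\fl$ given by the same formula. As $\fl=\fa+(t-z)\fl$, its restriction to $\fa$ is coinduced from $\fa'$. The claim follows by adjunction.

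We obtain a nonzero homomorphism $\Ind_\fa^\fl E\to T$. Choose $m$ with $t^m\fw\cap\fa=0$. For fixed $s$, all products $\tl_i\tl_j$ with $i+j=s$ act on $T$ by operators in the span of $t^s$, $t^{s+1}\partial$ and $t^{s+2}\partial^2$. Taking $s$ large, we find a nonzero $u\in U(t^m\fw)$ with $uT=0$. By the PBW Theorem $u\otimes E\neq0$, so our homomorphism has a nonzero kernel.
\end{proof}

\begin{proposition}\label{prop:red}
Let $E$ be a finite dimensional $\fa$-module such that $\Ind_\fa^\fl E$ is simple. Then $\fa$ has finite codimension, $E\cong\C_\chi$ for some $\chi$, and the first condition in \eqref{cond} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fin}, $\dim\fa=\infty$. Let $G$ be a polynomial with all roots in $Z(\fa)$. We claim that
\begin{equation}\label{ext}
(\fa\cap G\fl)E=0\quad\text{implies}\quad G\fl\subseteq\fa.
\end{equation}
Indeed, $\fa$ normalizes the subalgebra $G\fl$, so $E$ extends to a module over $\fa+G\fl$ on which $G\fl$ acts by zero. This gives a surjection $\Ind_\fa^\fl E\to\Ind_{\fa+G\fl}^\fl E$. If $x\in G\fl\setminus\fa$, then its kernel contains $x\otimes E\neq0$, contrary to simplicity.

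Apply Proposition~\ref{prop:sub} to the annihilator of $E$. By \eqref{ext}, for large $m$ we have $f^m\fl\subseteq\fa$ and $(f^m\fl)E=0$. So $E$ is a simple module over the solvable algebra $\fa/f^m\fl\subseteq f\fl/f^m\fl$, whence $E\cong\C_\chi$. Let $z$ be a root of the conductor $F$ and put $G:=F/(t-z)$. If $G\partial\notin\fa$, then $\fa\cap G\fl=F\fl\subseteq\ker\chi$, which contradicts \eqref{ext}.
\end{proof}

\section{Induction to $\fq_F$}\label{s3}

Let $F=\prod_{z\in Z}(t-z)^{n_z}$ with all $n_z\geq2$, and put $d_z:=n_z-2$. By the Chinese Remainder Theorem, $\fq_F$ is the direct sum of the Lie algebras $(t-z)\fw/(t-z)^{n_z}\fw$, $z\in Z$. The summand indexed by $z$ has the basis
\[
\tl_i^z:=(t-z)^{i+1}\partial,\qquad 0\leq i\leq d_z.
\]
The element $e_z:=\tl^z_{d_z}$ spans an ideal of $\fq_F$. It is a nonzero multiple of the class of $\frac{F}{t-z}\partial$.

We use the following theorem of Dixmier \cite[Theorem~6.2.9]{Di}. Let $\fu$ be a finite dimensional nilpotent Lie algebra, $\lambda\in\fu^*$, and $\fh$ a subalgebra with $\lambda([\fh,\fh])=0$. Then $\Ind_\fh^\fu\C_\lambda$ is simple if and only if $\fh$ is a maximal isotropic subspace for the form $\lambda([x,y])$ on $\fu$. The rank computation below is analogous to those in \cite{PS,Ph}.

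\begin{proposition}\label{prop:q}
Let $\chi$ be a character of a subalgebra $\fh\subseteq\fq_F$ such that $e_z\in\fh$ and $\chi(e_z)\neq0$ for all $z\in Z$. Then every $e_z$ acts injectively on $N:=\Ind_\fh^{\fq_F}\C_\chi$. The module $N$ is simple if and only if $\dim\fq_F/\fh=\sum_{z\in Z}\lceil d_z/2\rceil$.
\end{proposition}

\begin{proof}
Put $Y:=\{z\in Z:d_z\geq1\}$. Let $\fu$ be spanned by all basis elements other than $\tl_0^z$, $z\in Y$. This is a nilpotent ideal of codimension $|Y|$, and all $e_z$ are central in $\fu$. If $x\in\fh$ has coefficient $a$ at $\tl_0^z$, then $0=\chi([x,e_z])=ad_z\chi(e_z)$. Hence $\fh\subseteq\fu$.

Set $N_0:=\Ind_\fh^\fu\C_\chi$, so that $N=\C[\tl_0^z:z\in Y]\otimes N_0$. For $z\notin Y$, the element $e_z$ acts on $N$ by the scalar $\chi(e_z)$. For $z\in Y$, it acts as $\chi(e_z)$ times the substitution $\tl_0^z\mapsto\tl_0^z-d_z$. This proves injectivity. Moreover, for $z\in Y$ the operator $e_z-\chi(e_z)$ lowers a positive degree in $\tl_0^z$ by exactly one and does not raise the other degrees. So every nonzero submodule of $N$ intersects $N_0$ nontrivially, and $N$ is simple if and only if $N_0$ is.

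Extend $\chi$ to $\lambda\in\fu^*$. The summands of $\fu$ with different $z$ are orthogonal for the form $\lambda([x,y])$, and each $e_z$ lies in its radical. Fix $z\in Y$ and write $d=d_z$. For $1\leq i,j\leq d-1$, the number $\lambda([\tl_i^z,\tl_j^z])$ is zero if $i+j>d$ and equals $(j-i)\chi(e_z)$ if $i+j=d$. For odd $d$ this matrix is invertible. For even $d$ it is skew-symmetric of odd size, and becomes invertible after deleting the row and the column with index $d/2$. In both cases its rank is $2(\lceil d/2\rceil-1)$. By Dixmier's theorem, $N_0$ is simple if and only if $\dim\fu/\fh=\sum_{z\in Y}(\lceil d_z/2\rceil-1)$. Adding $|Y|$ to both sides gives the claim.
\end{proof}

\section{Induction to $\fV$}\label{s4}

To treat the roots of $F$ one at a time, we pass to a completion of $\fV$. Let $\fg_0:=\C((t))\partial\oplus\C\tc$ be the completed Virasoro algebra, and let $\fg_z:=\C[[t-z]]\partial$ for $z\neq0$. We keep the notation $\tl_i^z$ for $(t-z)^{i+1}\partial\in\fg_z$, and put
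\[
\fb_z:=(t-z)\C[[t-z]]\partial,\qquad \fm_z^d:=(t-z)^{d+2}\C[[t-z]]\partial.
\]
For a finite set $Z\subset\C$, with $f=\prod_{z\in Z}(t-z)$, define
\[
\fg_Z:=\bigoplus_{z\in Z}\fg_z,\qquad \fw_Z:=\bigoplus_{z\in Z}\C[[t-z]]\partial,\qquad \fb_Z:=f\fw_Z.
\]
The subspaces $f^m\fw_Z$ define a topology on $\fg_Z$ in which the bracket is continuous. A $\fg_Z$-module is \emph{smooth} if each vector is killed by some $f^m\fw_Z$. In inductions to $\fg_0$, or to $\fg_Z$ with $0\in Z$, it is understood that $\tc$ is added to the subalgebra and acts by $\theta$.

Let $0\in Z$. Expansion at the points of $Z$ embeds $\fV$ into $\fg_Z$. For any polynomial $G$ with all roots in $Z$, the Chinese Remainder Theorem gives
\begin{equation}\label{crt}
\fV+G\fw_Z=\fg_Z,\qquad \fV\cap G\fw_Z=G\fw.
\end{equation}

\begin{lemma}\label{lem:compl}
Assume $0\in Z$.
\begin{enumerate}[$($a$)$]
\item\label{compl.1} Let $M$ be a $\fV$-module generated by vectors each killed by some $f^m\fw$. Then $M$ extends uniquely to a smooth $\fg_Z$-module, and this module has the same submodules. For any polynomial $G$, the algebras $G\fw$ and $G\fw_Z$ kill the same vectors of $M$.
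\item\label{compl.2} Let $G$ have all roots in $Z$, let $G\fw\subseteq\fa\subseteq\fw$, and let $E$ be an $\fa$-module killed by $G\fw$. Then $E$ extends by continuity to the closure $\hat\fa=\fa+G\fw_Z$, and $\Ind_\theta(\fa,E)\cong\Ind_{\hat\fa}^{\fg_Z}E$.
\end{enumerate}
If $Z$ is nonempty and $0\notin Z$, the same holds with $\fW$ in place of both $\fV$ and $\fw$, and $\Ind_\fa^\fW E$ in place of $\Ind_\theta(\fa,E)$.
\end{lemma}

\begin{proof}
By continuity of the bracket, the vectors killed by some $f^m\fw$ form a submodule, which must be $M$. Given $x\in\fg_Z$ and a vector $v$ killed by $f^m\fw$, use \eqref{crt} to choose $x'\in\fV$ with $x-x'\in f^m\fw_Z$, and set $xv:=x'v$. This is well defined by \eqref{crt}, it is an action by continuity of the bracket, and it is the only smooth extension. It clearly preserves $\fV$-submodules. As $G\fw$ is dense in $G\fw_Z$, claim \eqref{compl.1} follows.

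By \eqref{crt}, the map $\fV/(\fa+\C\tc)\to\fg_Z/(\hat\fa+\C\tc)$ is bijective, so claim \eqref{compl.2} follows from the PBW Theorem. If $0\notin Z$, then \eqref{crt} holds with $\fW$ in place of $\fV$ and $\fw$, and the proof is the same.
\end{proof}

For $z=0$ and $d\geq1$, the next lemma is the argument of \cite[Section~2]{MZ}.

\begin{lemma}\label{lem:loc}
Let $z\in\C$, $d\geq0$, and let $P$ be a $\fb_z$-module killed by $\fm_z^d$ on which $\tl_d^z$ acts injectively. If $z=0$ and $d=0$, assume moreover that $P$ is torsion-free over $\C[\tl_0^0]$. Then every nonzero $\fm_z^d$-stable subspace of $M:=\Ind_{\fb_z}^{\fg_z}P$ intersects $P$ nontrivially.
\end{lemma}

\begin{proof}
We omit the superscript $z$. Let $v\in M\setminus P$. If $z\neq0$, then $v=\sum_{j\leq k}\tl_{-1}^jp_j$ with $p_j\in P$, $p_k\neq0$ and $k\geq1$. In this case
\[
\tl_{d+k}v=(-1)^k\frac{(d+k+1)!}{(d+1)!}\,\tl_dp_k
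\]
is a nonzero element of $P$.

Let $z=0$, and let $\fn^-$ be the span of the $\tl_{-k}$, $k\geq1$. Then $M=\bigoplus_{w\geq0}M_w$, where $M_w=U(\fn^-)_{-w}\otimes P$. Let $v_w$ be the nonzero component of $v$ with maximal $w$, so $w>0$.

Suppose $d\geq1$. For $k\geq1$ and $p\in P$, the vector $\tl_{d+k}\tl_{-k_1}\cdots\tl_{-k_n}p$ is a sum over subsets $B\subseteq\{1,\dots,n\}$. In the term for $B$, the element $\tl_{d+k}$ is bracketed successively with the factors indexed by $B$, the result is applied to $p$, and the other factors remain on the left. Put $k_B:=\sum_{i\in B}k_i$. This term vanishes if $k_B<k$. Otherwise it lowers the index of $M_w$ by $\min(k_B,d+k)$, which is at least $k$ and equals $k$ only if $k_B=k$. Hence $\tl_{d+k}v\in\bigoplus_{w'\leq w-k}M_{w'}$.

Let $v_w$ have PBW degree $n$ and symbol $\sigma\in S^n(\fn^-)\otimes P$. Then the component of $\tl_{d+k}v$ in $M_{w-k}$ has PBW degree at most $n-1$, and its symbol in that degree is
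\[
-(d+2k)\Big(\frac{\partial}{\partial\tl_{-k}}\otimes\tl_d\Big)\sigma.
\]
This is nonzero if $\tl_{-k}$ occurs in $\sigma$. We conclude by induction on $w$.

Suppose $d=0$. Then $U(\fn)_w$ kills $M_{w'}$ for $w'<w$ and maps $M_w$ to $P$. In PBW bases, the resulting map $M_w\to U(\fn)_w^*\otimes P$ is given by the Shapovalov matrix, whose entries lie in $\C[\tl_0]$. Its determinant is a nonzero polynomial for every $\theta$, see \cite[Lecture~8]{KR}. Since $P$ is torsion-free, we get $0\neq U(\fn)_wv\subseteq P$.
\end{proof}

Let $F$ and $Z$ be as in Section~\ref{s3}. Then $\fq_F=\fb_Z/F\fw_Z$, so every $\fq_F$-module $N$ gives a smooth $\fg_Z$-module
\[
I(N):=\Ind_{\fb_Z}^{\fg_Z}N.
\]

\begin{proposition}\label{prop:I}
Assume that $0\notin Z$ or $n_0\geq3$, and that every $e_z$ acts injectively on $N$.
\begin{enumerate}[$($a$)$]
\item\label{I.1} Every nonzero $F\fw_Z$-stable subspace of $I(N)$ intersects $N$ nontrivially. In particular, $N$ is the space of all vectors killed by $F\fw_Z$.
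\item\label{I.2} $I(N)$ is simple if and only if $N$ is simple.
\item\label{I.3} If $G$ is a polynomial and $G\fw_Z$ kills a nonzero vector of $I(N)$, then $F$ divides $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in Z$ we have $I(N)=\Ind_{\fb_z}^{\fg_z}P$, where $P$ is obtained from $N$ by inducing at the points of $Z\setminus\{z\}$. As a $\fb_z$-module, $P$ is a direct sum of copies of $N$, so Lemma~\ref{lem:loc} applies. Induction on $|Z|$ proves claim \eqref{I.1}. Claim \eqref{I.2} follows, since $N$ generates $I(N)$.

Let $v\neq0$ be killed by $G\fw_Z$. If $z$ has multiplicity less than $n_z$ in $G$, then $v$ is killed by both $\fm_z^{d_z}$ and $\tl^z_{d_z}$. Lemma~\ref{lem:loc} gives $v\in P$, contradicting the injectivity of $e_z$. This proves claim \eqref{I.3}.
\end{proof}

It remains to discuss $n_0=2$. Write $F=t^2F_1$, so that $\fq_F=\C\tl_0^0\oplus\fq_{F_1}$. If $N=\C_h\otimes N_1$ for a $\fq_{F_1}$-module $N_1$, then
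\begin{equation}\label{tensor}
I(N)\cong M(\theta,h)\otimes I(N_1)
\end{equation}
as a module over $\fg_0\oplus\fg_{Z\setminus\{0\}}$. If $I(N_1)$ is simple, then it has at most countable dimension, so its endomorphisms are scalars. By the Jacobson Density Theorem, for any $\fg_0$-module $K$ we then have:
\begin{equation}\label{dens}
\begin{gathered}
\text{the submodules of $K\otimes I(N_1)$ are the spaces $K'\otimes I(N_1)$,}\\
\text{where $K'$ is a submodule of $K$.}
\end{gathered}
\end{equation}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{s5}

If $\Ind_\theta(\fa,E)$ is simple, then so is $\Ind_\fa^\fw E$. By Proposition~\ref{prop:red}, in both theorems we may therefore assume that $\fa$ has finite codimension, that $E=\C_\chi$, and that the conductor $F$ satisfies the first condition in \eqref{cond}. If $F=1$, then $\fa=\fl$ and $\chi=0$, and there is nothing to prove. So let $F\neq1$, and let $Z=Z(\fa)$ be its set of roots.

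For $z\in Z$, the vector field $\frac{F}{t-z}\partial$ lies in $\fa$ and hence vanishes at $z$. Thus $n_z\geq2$. The subalgebra $\fh:=\fa/F\fl$ of $f\fl/F\fl=\fq_F$ contains every $e_z$, and $\chi(e_z)\neq0$ by the minimality of $F$. Put $N:=\Ind_\fh^{\fq_F}\C_\chi$. We have
\[
\dim\fl/\fa=|Z|+\dim\fq_F/\fh,\qquad \lceil n_z/2\rceil=1+\lceil d_z/2\rceil.
\]
By Proposition~\ref{prop:q}, all $e_z$ are injective on $N$, and $N$ is simple if and only if the second condition in \eqref{cond} holds.

If $\fl=\fW$, then $\Ind_\fa^\fW\C_\chi\cong I(N)$, with the same submodules, by Lemma~\ref{lem:compl}. Theorem~\ref{thm2} now follows from Proposition~\ref{prop:I}\eqref{I.2}.

Let $\fl=\fw$ and apply Lemma~\ref{lem:compl} to the set $Z\cup\{0\}$. If $0\in Z$, then $\hat\fa$ is the preimage of $\fh$ in $\fb_Z$. Otherwise it is the direct sum of this preimage and $\C[[t]]\partial$. If $n_0=2$, then $e_0=\tl_0^0$ acts on $N$ by the number $h$ from Theorem~\ref{thm1}\eqref{thm1.2}, so $N=\C_h\otimes N_1$. Therefore
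\begin{equation}\label{cases}
\Ind_\theta(\fa,\C_\chi)\cong
\begin{cases}
I(N),&n_0\geq3;\\
M(\theta,h)\otimes I(N_1),&n_0=2;\\
V(\theta)\otimes I(N),&n_0=0.
\end{cases}
\end{equation}
Proposition~\ref{prop:I}\eqref{I.2} and \eqref{dens} give Theorem~\ref{thm1}\eqref{thm1.2}. If $\fa\subseteq\fn$, then $0\in Z$ and $t^{-1}F\partial\in\fn$, so $n_0\geq3$. This gives Theorem~\ref{thm1}\eqref{thm1.1}.\qed

\section{Proof of Theorem~\ref{thm3}}\label{s6}

We use Lemma~\ref{lem:compl} to pass between $\fV$ and $\fg_Z$. Let $(F,N)$ be admissible, so that $\Ind_\theta(f\fw,N)\cong I(N)$. The kernel of $e_z$ on $N$ is a submodule, hence $e_z$ is injective whenever it is nonzero. If $n_0\geq3$, then $I(N)$ is simple by Proposition~\ref{prop:I}. If $n_0=2$, then $N=\C_h\otimes N_1$ by Schur's Lemma. By Proposition~\ref{prop:I}, \eqref{tensor} and \eqref{dens}, the unique simple quotient of $I(N)$ is then $L(\theta,h)\otimes I(N_1)$, where $L(\theta,h)$ is the simple quotient of $M(\theta,h)$.

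In both cases $N$ embeds into $L_\theta(F,N)$ and is killed by $F\fw$, which has finite codimension in $\fn$. Recall that the vectors of $L(\theta,h)$ killed by $\fn$ form a line. By Proposition~\ref{prop:I}\eqref{I.3}, $F$ is the monic polynomial of least degree which is divisible by $t^2$ and for which $F\fw$ kills a nonzero vector of $L_\theta(F,N)$. By Proposition~\ref{prop:I}\eqref{I.1}, $N$ is the space of all vectors killed by $F\fw$. This proves the uniqueness statement.

Conversely, let $M$ be a simple $\fV$-module and let $0\neq v\in M$ satisfy $\dim\fn v<\infty$. Then $\tc$ acts by a scalar $\theta$. The annihilator of $v$ in $\fn$ is a subalgebra of finite codimension in $\fw$. By Proposition~\ref{prop:sub}, there is a monic polynomial $F$, with $F(0)=0$ and only multiple roots, such that
\[
N:=\{u\in M:(F\fw)u=0\}\neq0.
\]
Choose such an $F$ of least degree, and let $Z$ be its set of roots. Then $M$ is a simple smooth $\fg_Z$-module and $N$ is a $\fq_F$-module.

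We claim that $e_z$ is injective on $N$ unless $z=0$ and $n_0=2$. Let $0\neq u\in N$ satisfy $e_zu=0$. If $n_z\geq3$, then $\frac{F}{t-z}\fw$ kills $u$, contrary to the choice of $F$. If $n_z=2$ and $z\neq0$, then $\fb_zu=0$. The vector $u':=\tl_{-1}^zu$ is killed by $\fm_z^0$ and satisfies $\tl_0^zu'=-u'$. If $u'\neq0$, then it generates $M$, so $M$ is spanned by eigenvectors of $\tl_0^z$ with negative integer eigenvalues. This contradicts $\tl_0^zu=0$. Hence $\fg_zu=0$ and $\frac{F}{(t-z)^2}\fw$ kills $u$, again contrary to the choice of $F$. The claim is proved.

If $n_0\geq3$, then the natural surjection $I(N)\to M$ is injective by Proposition~\ref{prop:I}\eqref{I.1}. Thus $N$ is simple and $M\cong L_\theta(F,N)$.

Let $n_0=2$, and let $P$ be obtained from $N$ by inducing at the nonzero points of $Z$. By Proposition~\ref{prop:I}\eqref{I.1} for $F_1=t^{-2}F$, the natural map $P\to M$ is injective. Suppose that $\tl_0^0$ has no eigenvector in $N$. Then $N$, and hence $P$, is torsion-free over $\C[\tl_0^0]$, and Lemma~\ref{lem:loc} gives $M\cong\Ind_{\fb_0}^{\fg_0}P=I(N)$. So $N$ is simple and the central element $\tl_0^0$ of $\fq_F$ acts on it by a scalar, a contradiction.

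Hence $\tl_0^0$ has a nonzero eigenspace $N_1\subseteq N$, with eigenvalue $h$, say. Let $N_2$ be any nonzero $\fq_{F_1}$-submodule of $N_1$. Then $M$ is a quotient of $M(\theta,h)\otimes I(N_2)$, so the $h$-eigenspace of $\tl_0^0$ in $M$ is the subspace $I(N_2)$ of $P$. This also applies to $N_1$ itself. It follows that $I(N_2)=I(N_1)$ and $N_2=N_1$. Thus $N_1$ is simple and $M\cong L_\theta(F,\C_h\otimes N_1)$.\qed

\section{Isomorphisms and examples}\label{s7}

\begin{proposition}\label{prop:iso}
A simple module $\Ind_\theta(\fa,\C_\chi)$, where $\fa\subseteq\fw$, determines $\theta$, $\fa$ and $\chi$.
\end{proposition}

\begin{proof}
The scalar $\theta$ is the action of $\tc$. By the PBW Theorem, the module is free over $\C[x]$ for each $x\in\fw\setminus\fa$. So $\fa$ is the set of those $x\in\fw$ that have an eigenvector. In particular, the module determines whether $n_0=0$. By \eqref{cases}, it is $L_\theta(F,N)$ if $n_0\neq0$ and $L_\theta(t^2F,\C_0\otimes N)$ if $n_0=0$. By Theorem~\ref{thm3}, it determines $F$ and $N$. Finally, each $x\in\fh$ lies in the nilpotent ideal $\fu$ from the proof of Proposition~\ref{prop:q}, so $\ad x$ is nilpotent on $\fq_F$. Hence $x-\chi(x)$ is locally nilpotent on $N$, which determines $\chi$.
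\end{proof}

Take first the subalgebra $\fa=t^2(t-z)\fw$ of \cite{MW}. Here $\dim\fw/\fa=3$ and $[\fa,\fa]=t^4(t-z)^2\fw$. So \eqref{cond} says that $F=t^3(t-z)^2$ or $F=t^4(t-z)^2$. In terms of $m_k=\chi(\tl_k-z^{k-1}\tl_1)$, this means that $zm_3\neq m_4$ and that at least one of $3zm_3\neq2m_4$ and $z^2m_2+m_4\neq2zm_3$ holds. This is the sharp form of \cite[Theorem~1]{MW} found in \cite{TZ1}.

For new examples, let $Z$ consist of $r\geq2$ points, one of which is $0$, and put $f=\prod_{z\in Z}(t-z)$. The algebra $f^2\fw/f^5\fw$ is a direct sum of $r$ Heisenberg algebras with bases $\tl_1^z,\tl_2^z,\tl_3^z$. Choose a linear form $\lambda$ on it with $\lambda(\tl_3^z)\neq0$ for all $z$. Then $\lambda([x,y])$ is a symplectic form on the $2r$-dimensional space $f^2\fw/f^4\fw$. For a Lagrangian subspace $\Lambda$, let $\fa_\Lambda$ be its preimage in $f^2\fw$. This is a subalgebra of $\fn$, and $\lambda$ defines a character $\chi$ of $\fa_\Lambda$.

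\begin{proposition}\label{prop:ex}
The module $M:=\Ind_\theta(\fa_\Lambda,\C_\chi)$ is simple. Suppose that $M$ is isomorphic, as a $\fV$-module, to a finite tensor product $\bigotimes_{z\in Y}M_z$ of smooth $\fg_z$-modules $M_z$. Then $\Lambda$ is the sum of its intersections with the planes $\C\tl_1^z+\C\tl_2^z$.
\end{proposition}

\begin{proof}
The conductor is $f^5$, the algebra $\fa_\Lambda$ contains $f^4\fw$, and $\dim\fw/\fa_\Lambda=3r$. So \eqref{cond} holds and $M$ is simple.

Adding trivial factors, we may assume $Y\supseteq Z$. By Lemma~\ref{lem:compl}, the given isomorphism respects the action of $\fg_Y$. Fix $z\in Z$ and write the generator of $M$ as $\sum_i a_i\otimes b_i$, where $a_i\in M_z$ and the $b_i$ are linearly independent vectors in the product of the other factors. The generator is an eigenvector of every $x\in\hat\fa_\Lambda$. Therefore the component $x_z\in\fg_z$ of $x$ preserves the span of the $a_i$. So $x_z$ has an eigenvector in $M$, and the PBW Theorem gives $x_z\in\hat\fa_\Lambda$. The claim follows.
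\end{proof}

The Lagrangian subspaces form a variety of dimension $r(r+1)/2$. Those that split as in Proposition~\ref{prop:ex} form a subvariety of the smaller dimension $r$. The remaining data are $\theta$, the $r-1$ nonzero points of $Z$, and the $2r$ values of $\chi$ on a basis of $\fa_\Lambda/f^5\fw$. By Proposition~\ref{prop:iso}, we obtain a family of pairwise non-isomorphic simple Virasoro modules with $r(r+7)/2$ parameters, whose general member is not a tensor product of modules attached to single points.

\end{document}
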